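\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}
{\bigskip\noindent{\sc Proof.}\ \ \rm }{\hfill$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Exp}{\mathit{Exp}}
\numberwithin{equation}{section}

\title{The Gaussian H\"older--Young inequality\\ by iteration of H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self--contained proof of the sharp H\"older--Young inequality of Da Pelo, Lanconelli and Stan for generalized Wick products on infinite dimensional Gaussian spaces. The inequality is dual to a bound for a trilinear Gaussian integral. We replace each of the three functions in turn by the one that gives equality in H\"older's inequality. This does not decrease the normalized integral, and it shrinks a bound on the Lipschitz constants of the logarithms, so that repeating it leads to constant functions. The argument involves no differentiation and no tensorization. We also show that the remaining condition linking the three operators in the theorem is necessary.
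\end{abstract}

\section{Introduction}

The point--wise product and the Wick product of functions on a Gaussian space are the cases $T=I$ and $T\to0$ of
\[
\varphi\diamond_T\psi=\Gamma(T^{-1/2})\big[\Gamma(T^{1/2})\varphi\cdot\Gamma(T^{1/2})\psi\big],
\]
where $\Gamma$ denotes second quantization. These products occur in Wong--Zakai approximations, where $T$ selects the type of the limiting stochastic integral, and in Beckner's form of the Poincar\'e inequality (see the introduction of \cite{DLS}). Extending their result for the Wick product \cite{DLS11}, Da Pelo, Lanconelli and Stan \cite{DLS} determined the exponents for which
\begin{equation}\label{intro}
\|\Gamma(C)\varphi\diamond_T\Gamma(D)\psi\|_r\leq\|\varphi\|_p\,\|\psi\|_q .
\end{equation}
Both H\"older's inequality and Nelson's hypercontractive estimate \cite{Nelson} are instances of their theorem. Their proof represents the product as an integral, reduces to dimension one, passes to Lebesgue measure, invokes Lieb's theorem on Gaussian maximizers \cite{Lieb}, and solves the resulting optimization problem.

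The shortest alternative that we can assemble from the literature combines the integral representation with the improved H\"older inequality of Chen, Dafnis and Paouris \cite[Theorem 1(i)]{CDP}. That result is a form of the geometric Brascamp--Lieb inequality, and it then carries the whole difficulty. It is proved by Gaussian integration by parts and a discretization in time \cite{CDP}, by monotonicity along a semigroup (\cite{CLL}, \cite{CDP}, and recently \cite{LH}), by mass transport \cite{Barthe}, or by stochastic calculus (\cite{Lehec}; for Nelson's estimate see \cite{Neveu}).

The aim of this paper is to show that H\"older's inequality can take the place of all these tools. Here is the idea in Nelson's case. For $0<\rho<1$, replace a positive function $f$ by
\[
\Big(\Gamma(\rho I)\big[(\Gamma(\rho I)f)^{r-1}\big]\Big)^{1/(p-1)} .
\]
By H\"older's inequality, the ratio $\|\Gamma(\rho I)f\|_r/\|f\|_p$ does not decrease. The Lipschitz constant of $\log f$ is multiplied by at most $\rho^2(r-1)/(p-1)$. If this number is below $1$, the normalized iterates tend to a constant, for which the ratio equals $1$. The same argument with three functions proves (\ref{intro}). The sharp condition on $p,q,r$ is precisely what keeps the three Lipschitz bounds from growing.

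Both ingredients have a history. The replacement step is Boyd's power method for matrix norms \cite{Boyd}, whose convergence is studied through contraction arguments in \cite{GHT}. The idea of deriving a functional inequality from a contraction of the Lipschitz constant of $\log f$ comes from the work of M\"unch \cite{Munch} and of Caputo, M\"unch and Salez \cite{CMS} on entropy decay for Markov chains. The work closest to ours in method is that of Caputo and Salez \cite{CS}, who obtain in this way entropy inequalities dual to inequalities of Brascamp--Lieb type, in particular for Gaussian free fields. What we add is the combination of the two ingredients directly on $L^p$ norms, which needs neither entropy nor the existence of a maximizer, and a choice of norms on $\R^d$ that reaches every admissible exponent in (\ref{intro}).

Sections 2 and 3 fix the notation and recall the products. Section 4 derives the integral representation. Section 5 contains the iteration and the proof of the theorem, followed by a corollary and some comments.

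\section{Background}

We keep the setting of \cite{DLS}. Thus $E$ is a real separable Hilbert space with norm $|\cdot|$ and complexification $E_c$, and ${\mathcal E}\subset E\subset{\mathcal E}'$ is the Gel'fand triple built from a self--adjoint operator $A$ with Hilbert--Schmidt inverse, eigenvalues $1<\lambda_1<\lambda_2<\cdots$, and orthonormal eigenbasis $\{e_k\}_{k\geq1}$. We write $\mu$ for the standard Gaussian measure on ${\mathcal E}'$ and $\|\cdot\|_s$ for the norm of the complex space $L^s(\mu)$. All pairings $\langle\cdot,\cdot\rangle$ are bilinear.

From this construction we need only that the coordinates $\langle\cdot,e_k\rangle$ are independent standard normal variables which generate the $\sigma$--algebra. Functions of the first $d$ coordinates are identified with functions on $\R^d$, equipped with the standard Gaussian measure $\mu_d$.

An operator is called {\em diagonal} if it multiplies each $e_k$ by a real number. The bounded diagonal operators are the bounded self--adjoint operators commuting with $A$. Throughout, $C$, $D$ and $T\geq0$ are such operators, with
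\[
Ce_k=\alpha_ke_k,\qquad De_k=\beta_ke_k,\qquad Te_k=t_ke_k .
\]
The same letters denote their restrictions to $\R^d={\rm span}(e_1,\dots,e_d)$.

\section{Generalized Wick products on exponential functions}

For $\xi\in E_c$ put $\varphi_\xi=\exp(\langle\cdot,\xi\rangle-\frac12\langle\xi,\xi\rangle)$. Let $\Exp$ be the linear span of these functions, and $\Exp_d$ the span of those with $\xi\in{\mathbb C}^d$. We use the standard facts that the $\varphi_\xi$ are linearly independent and that, for $1\leq s<\infty$, the space $\Exp$ is dense in $L^s(\mu)$ and the map $\xi\mapsto\varphi_\xi$ is continuous into $L^s(\mu)$ (see \cite{Janson}). For real $\xi$, the Gaussian Laplace transform gives
\begin{equation}\label{norms}
\|\varphi_\xi\|_s=e^{(s-1)|\xi|^2/2},\qquad \|\varphi_{i\xi}\|_s=e^{|\xi|^2/2}.
\end{equation}

Second quantization acts by $\Gamma(C)\varphi_\xi=\varphi_{C\xi}$, and $\varphi_\xi\varphi_\eta=e^{\langle\xi,\eta\rangle}\varphi_{\xi+\eta}$. Hence $\varphi_\xi\diamond_T\varphi_\eta=e^{\langle T\xi,\eta\rangle}\varphi_{\xi+\eta}$ for $T>0$. If $T$ has a kernel, the product is defined by replacing the zero eigenvalues with $\epsilon$ and letting $\epsilon\to0^+$, so the same formula holds. The bilinear map
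\[
B(\varphi,\psi):=\Gamma(C)\varphi\diamond_T\Gamma(D)\psi
\]
is therefore given on $\Exp\times\Exp$ by
\begin{equation}\label{B}
B(\varphi_\xi,\varphi_\eta)=e^{\langle TC\xi,D\eta\rangle}\varphi_{C\xi+D\eta}.
\end{equation}
As in \cite{DLS}, the product on $L^p(\mu)\times L^q(\mu)$ is the unique continuous extension of this map. The existence of the extension is part of the theorem.

\section{An integral representation of the product}

Consider the hypothesis
\begin{equation}\label{pos}
\|C\|\leq1,\qquad\|D\|\leq1,\qquad (I-C^2)(I-D^2)\geq(T-I)^2C^2D^2 .
\end{equation}
It says exactly that all the matrices
\[
M_k:=\begin{pmatrix}1-\alpha_k^2&(t_k-1)\alpha_k\beta_k\\ (t_k-1)\alpha_k\beta_k&1-\beta_k^2\end{pmatrix}
\]
are positive semi--definite. The next lemma is the representation of \cite[Section 4]{DLS}, written as a conditional expectation.

\begin{lemma}\label{rep}
Assume (\ref{pos}) and let $d\geq1$. There are jointly Gaussian vectors $X_1,X_2,X_3$, each with law $\mu_d$, such that
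\begin{equation}\label{cov}
\EE[X_1X_2^{\top}]=TCD,\qquad \EE[X_1X_3^{\top}]=C,\qquad \EE[X_2X_3^{\top}]=D,
\end{equation}
and, for all $\varphi,\psi\in\Exp_d$,
\begin{equation}\label{cond}
B(\varphi,\psi)(X_3)=\EE[\varphi(X_1)\psi(X_2)\mid X_3].
\end{equation}
\end{lemma}

\begin{proof}
Let $(Y,Z)$ be a centered Gaussian vector in $\R^d\times\R^d$ whose pairs of coordinates $(Y_k,Z_k)$ are independent, with covariances $M_k$. Take $X_3$ with law $\mu_d$ and independent of $(Y,Z)$, and set $X_1=CX_3+Y$, $X_2=DX_3+Z$. Then $X_1$ and $X_2$ have law $\mu_d$, and (\ref{cov}) holds. For $\xi,\eta\in{\mathbb C}^d$,
\begin{align*}
&\EE[\varphi_\xi(Cx+Y)\,\varphi_\eta(Dx+Z)]\\
&\quad=\exp\Big(\langle x,C\xi+D\eta\rangle-\tfrac12\langle C\xi,C\xi\rangle-\tfrac12\langle D\eta,D\eta\rangle+\langle(T-I)C\xi,D\eta\rangle\Big)\\
&\quad=e^{\langle TC\xi,D\eta\rangle}\varphi_{C\xi+D\eta}(x).
\end{align*}
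By (\ref{B}) and bilinearity, this is (\ref{cond}).
\end{proof}

\section{H\"older inequalities for generalized Wick products}

All the analysis is in the following lemma.

\begin{lemma}\label{iteration}
Let $X_1,\dots,X_m$ be jointly Gaussian vectors, each with law $\mu_d$, and put $S_{ji}=\EE[X_jX_i^{\top}]$. Let $p_1,\dots,p_m\in(1,\infty)$. Suppose that there are norms $N_1,\dots,N_m$ on $\R^d$ such that
\begin{equation}\label{contr}
\sum_{j\neq i}N_j(S_{ji}u)\leq(p_i-1)N_i(u)\qquad(u\in\R^d,\ 1\leq i\leq m).
\end{equation}
Then, for all non--negative $f_i\in L^{p_i}(\mu_d)$,
\begin{equation}\label{multi}
\EE\prod_{i=1}^mf_i(X_i)\leq\prod_{i=1}^m\|f_i\|_{p_i}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ and put $q_i=1+(p_i-1)/\theta$. For $L>0$, let ${\mathcal L}_i(L)$ be the set of functions $f:\R^d\to(0,\infty)$ with $f(x+u)\leq e^{LN_i(u)}f(x)$ for all $x,u$. Define
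\[
K(L):=\sup\left\{\frac{\EE\prod_if_i(X_i)}{\prod_i\|f_i\|_{q_i}}\ :\ f_i\in{\mathcal L}_i(L)\mbox{ for all }i\right\}.
\]
Each such $f_i$ satisfies $e^{-LN_i}\leq f_i/f_i(0)\leq e^{LN_i}$. So all these integrals are finite and, by dominated convergence,
\begin{equation}\label{small}
K(L)\leq\frac{\EE\prod_ie^{LN_i(X_i)}}{\prod_i\|e^{-LN_i}\|_{q_i}}\longrightarrow1\qquad\mbox{as }L\to0 .
\end{equation}

We claim that $K(L)\leq K(\theta L)$. Take $f_j\in{\mathcal L}_j(L)$ for all $j$, and fix $i$. The vectors $W_j=X_j-S_{ji}X_i$ are uncorrelated with $X_i$, hence jointly independent of it. Thus
\[
\EE\prod_jf_j(X_j)=\int f_iF\,d\mu_d,\qquad\mbox{where}\quad F(x):=\EE\prod_{j\neq i}f_j(S_{ji}x+W_j).
\]
Changing $x$ to $x+u$ multiplies the $j$--th factor by at most $e^{LN_j(S_{ji}u)}$, so (\ref{contr}) gives $F(x+u)\leq e^{L(p_i-1)N_i(u)}F(x)$. In other words,
\[
g:=F^{1/(q_i-1)}\in{\mathcal L}_i(\theta L).
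\]
By H\"older's inequality, with $q_i'=q_i/(q_i-1)$,
\[
\frac{\int f_iF\,d\mu_d}{\|f_i\|_{q_i}}\leq\|F\|_{q_i'}=\frac{\int gF\,d\mu_d}{\|g\|_{q_i}} .
\]
Hence replacing $f_i$ by $g$ does not decrease the ratio that defines $K$. Since ${\mathcal L}_i(\theta L)\subset{\mathcal L}_i(L)$, we may make this replacement for $i=1,\dots,m$ in turn. The claim follows.

Now $K(L)\leq K(\theta^nL)$ for every $n$, so $K(L)\leq1$ by (\ref{small}). Letting $\theta\to1$ proves (\ref{multi}) whenever each $\log f_i$ is Lipschitz. This covers Lipschitz functions with positive infimum. Every non--negative $f_i\in L^{p_i}(\mu_d)$ is a limit of such functions, in norm and almost everywhere, and Fatou's lemma completes the proof.
\end{proof}

We can now prove the main theorem of \cite{DLS}. We state its condition with the denominator cleared, so that no convention about kernels is required. The assumption $T\leq2I$ made there is not needed.

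\begin{theorem}\label{main}
{\bf (H\"older--Young inequality \cite{DLS})}
Let $C$, $D$ and $T\geq0$ be bounded diagonal operators satisfying (\ref{pos}), and let $p,q,r\in(1,\infty)$. If
\begin{equation}\label{exponents}
(r-1)\big[(q-1)C^2+(p-1)D^2+2C^2D^2T\big]\leq(p-1)(q-1)I-C^2D^2T^2,
\end{equation}
then $B$ extends continuously to a map $L^p(\mu)\times L^q(\mu)\to L^r(\mu)$, and
\begin{equation}\label{HY}
\|\Gamma(C)\varphi\diamond_T\Gamma(D)\psi\|_r\leq\|\varphi\|_p\,\|\psi\|_q
\end{equation}
for all $\varphi\in L^p(\mu)$ and $\psi\in L^q(\mu)$. If (\ref{exponents}) fails, then $B$ is unbounded for these norms. Condition (\ref{exponents}) is equivalent to
\begin{equation}\label{scalar}
\frac{\alpha_k^2}{p-1+t_k\alpha_k^2}+\frac{\beta_k^2}{q-1+t_k\beta_k^2}\leq\frac1{r-1+t_k}\qquad\mbox{for all }k.
\end{equation}
\end{theorem}

\begin{proof}
When $k$ is fixed we omit it from the notation. Multiplied by its three positive denominators, (\ref{scalar}) reads
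\[
(r-1+t)\big[(q-1)\alpha^2+(p-1)\beta^2+2t\alpha^2\beta^2\big]\leq(p-1+t\alpha^2)(q-1+t\beta^2).
\]
Subtracting $t$ times the square bracket from both sides gives the $k$--th diagonal entry of (\ref{exponents}). So the two conditions are equivalent.

\medskip\noindent
($\Rightarrow$) Assume (\ref{scalar}), and let $r'=r/(r-1)$.

\medskip\noindent
{\bf Step 1.} {\em The vectors of Lemma \ref{rep} satisfy (\ref{contr}) with exponents $p,q,r'$.}

\medskip\noindent
For each $k$ define the positive weights
\[
a=\frac{|\alpha|}{p-1+t\alpha^2},\qquad b=\frac{|\beta|}{q-1+t\beta^2},\qquad c=\frac{r-1}{r-1+t},
\]
except that $a=1$ if $\alpha=0$, and $b=1$ if $\beta=0$. Put
\[
N_1(u)=\sum_{k=1}^da_k|u_k|,\qquad N_2(u)=\sum_{k=1}^db_k|u_k|,\qquad N_3(u)=\sum_{k=1}^dc_k|u_k| .
\]
By (\ref{cov}), condition (\ref{contr}) amounts to three inequalities for each $k$:
\begin{align}
|\alpha|\,(t|\beta|b+c)&\leq(p-1)a,\label{w1}\\
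|\beta|\,(t|\alpha|a+c)&\leq(q-1)b,\label{w2}\\
|\alpha|a+|\beta|b&\leq(r'-1)c=\frac1{r-1+t}.\label{w3}
\end{align}
Inequality (\ref{w3}) is the hypothesis (\ref{scalar}). Multiplying it by $t\geq0$ gives $t|\alpha|a+t|\beta|b\leq1-c$. Therefore
\[
|\alpha|\,(t|\beta|b+c)\leq|\alpha|\,(1-t|\alpha|a)=\frac{(p-1)|\alpha|}{p-1+t\alpha^2}\leq(p-1)a .
\]
This is (\ref{w1}), and (\ref{w2}) follows by symmetry.

\medskip\noindent
{\bf Step 2.} {\em Duality and density give (\ref{HY}).}

\medskip\noindent
For $\varphi,\psi\in\Exp_d$ and $h\in L^{r'}(\mu_d)$, Lemmas \ref{rep} and \ref{iteration} yield
\[
\Big|\int B(\varphi,\psi)\,h\,d\mu_d\Big|\leq\EE\,|\varphi(X_1)\psi(X_2)h(X_3)|\leq\|\varphi\|_p\|\psi\|_q\|h\|_{r'} .
\]
So (\ref{HY}) holds on $\Exp_d$ for every $d$. For $\varphi,\psi\in\Exp$, project the subscript of each exponential function onto ${\mathbb C}^d$ and let $d\to\infty$. Both sides of (\ref{HY}) converge, by (\ref{B}) and the continuity of $\xi\mapsto\varphi_\xi$. Thus (\ref{HY}) holds on $\Exp$. By density, $B$ extends uniquely to $L^p(\mu)\times L^q(\mu)$ with the same bound.

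\medskip\noindent
($\Leftarrow$) Suppose that (\ref{scalar}) fails for some $k$. Put
\[
u=\frac{\alpha}{p-1+t\alpha^2},\qquad v=\frac{\beta}{q-1+t\beta^2},\qquad\sigma=\alpha u+\beta v>\frac1{r-1+t}.
\]
For real $s$, take $\varphi=\varphi_{sue_k}$ and $\psi=\varphi_{sve_k}$. By (\ref{norms}) and (\ref{B}), the ratio $\|B(\varphi,\psi)\|_r/(\|\varphi\|_p\|\psi\|_q)$ equals $e^{s^2\Delta/2}$, where
\begin{align*}
\Delta&=(r-1)\sigma^2+2t\alpha\beta uv-(p-1)u^2-(q-1)v^2\\
&=(r-1+t)\sigma^2-(p-1+t\alpha^2)u^2-(q-1+t\beta^2)v^2\\
&=(r-1+t)\sigma^2-\sigma\ >\ 0 .
\end{align*}
Letting $s\to\infty$ shows that $B$ is unbounded.
\end{proof}

The test on real exponential functions in the last part is the one used in \cite{DLS}. Imaginary ones show that hypothesis (\ref{pos}) is necessary as well.

\begin{corollary}
Let $C$, $D$ and $T\geq0$ be any bounded diagonal operators, and let $p,q,r\in(1,\infty)$. Then $B$ is bounded from $L^p(\mu)\times L^q(\mu)$ to $L^r(\mu)$ if and only if (\ref{pos}) and (\ref{exponents}) both hold. In that case its norm is $1$.
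\end{corollary}

\begin{proof}
For $w=(u,v)\in\R^2$, formulas (\ref{norms}) and (\ref{B}) give
\[
\frac{\|B(\varphi_{iue_k},\varphi_{ive_k})\|_r}{\|\varphi_{iue_k}\|_p\,\|\varphi_{ive_k}\|_q}=e^{-\langle M_kw,w\rangle/2}.
\]
If $B$ is bounded, every $M_k$ must therefore be positive semi--definite, which is (\ref{pos}). The rest follows from Theorem \ref{main} and $B(1,1)=1$.
\end{proof}

\noindent{\bf Comments:}

\begin{itemize}

\item For $C=D=T=I$, condition (\ref{scalar}) is $1/p+1/q\leq1/r$, and (\ref{HY}) is H\"older's inequality. For $D=0$ and $\psi=1$ we obtain Nelson's estimate \cite{Nelson}: $\|\Gamma(C)\varphi\|_r\leq\|\varphi\|_p$ whenever $\|C\|\leq1$ and $(r-1)C^2\leq(p-1)I$. That estimate was not used in the proof.

\item For $T=0$, $C=\alpha I$, $D=\beta I$ and $\alpha^2+\beta^2=1$, condition (\ref{scalar}) is $\alpha^2/(p-1)+\beta^2/(q-1)\leq1/(r-1)$. This is the inequality for the Wick product in \cite{DLS11}.

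\item Chen, Dafnis and Paouris \cite{CDP} show that (\ref{multi}) holds exactly when the covariance of $(X_1,\dots,X_m)$ is at most ${\rm diag}(p_1I,\dots,p_mI)$. The statement of Lemma \ref{iteration} is thus a special case of their theorem, and only its proof is offered as new. It is a strictly special case: for three standard normal variables with pairwise correlation $-1/2$, their theorem allows the common exponent $3/2$, while (\ref{contr}) requires $2$. Nothing is lost in Theorem \ref{main}, because $T\geq0$ lets us make the three correlations $\alpha$, $\beta$, $t\alpha\beta$ non--negative by changing the signs of the variables. This is why the theorem does not need the full Brascamp--Lieb inequality. A similar sign restriction appears in the Gaussian application of \cite{CS}.

\end{itemize}

\end{document}
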